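\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Completeness of orthogonal ${}_8\varphi_7$-functions]
{Completeness and equiconvergence for orthogonal very-well-poised
${}_8\varphi_7$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suslov proved a Bessel-type orthogonality relation for the
${}_8\varphi_7$-functions that generalize the Askey--Wilson polynomials.
We show that his system is complete and that its expansions are uniformly
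equiconvergent with trigonometric series. The theorem allows complex
parameters and parameters outside the unit disc. It holds for every boundary
condition that does not force a zero on the support of the measure.
We deduce the exact range of $L^p$ convergence and convergence almost
everywhere. We also disprove, and correct, Suslov's conjecture on the
interlacing of zeros.
\end{abstract}

\maketitle

\section{Introduction}

The Askey--Wilson function, normalized as in Suslov's paper \cite{Su}, is
\begin{multline}\label{v}
v_\nu=\frac{(q/dz,\;q^{1-\nu}z/d,\;abcq^\nu z)_\infty}{(abcz)_\infty}\\
\times{}_8W_7\bigl(abcz/q;\,q^{-\nu},abcdq^{\nu-1},az,bz,cz;\,q,\,q/dz\bigr).
\end{multline}
It continues to an entire function of $x=x(z)=(z+z^{-1})/2$, and we write
functions of $x$ as functions of $z$ when convenient. Throughout, $0<q<1$.
We use the notation of \cite{GR} with the base omitted, so that
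$(a)_n=\prod_{k<n}(1-aq^k)$, $(az^{\pm1})_\infty=(az,a/z)_\infty$, and
\[
{}_8W_7(A;a_1,\dots,a_5;q,y)=\sum_{n\ge0}\frac{1-Aq^{2n}}{1-A}\,
\frac{(A,a_1,\dots,a_5)_n}{(q,qA/a_1,\dots,qA/a_5)_n}\,y^n .
\]

Confirming a conjecture of Askey, Suslov \cite[(4.23)]{Su} proved that
\begin{equation}\label{suslov}
\int_0^\pi\frac{v_\mu(z)\,v_\nu(z)\,(z^{\pm2})_\infty\;d\theta}
{(az^{\pm1},bz^{\pm1},cz^{\pm1},qz^{\pm1}/d,\al z^{\pm1},qz^{\pm1}/\al)_\infty}=0,
\qquad z=e^{i\theta},
\end{equation}
when $v_\mu(\al)=v_\nu(\al)=0$ and the two functions belong to different
eigenvalues of the Askey--Wilson operator. His hypotheses are
$\max(|a|,|b|,|c|,|q/d|)<1$ and $q^{1/2}<|\al|<1$. This extends the
orthogonality of the $q$-Bessel functions of Ismail, Masson and Suslov
\cite{IMS}. Completeness is not treated in \cite{Su}.

More is known for the basic trigonometric functions. Bustoz and Suslov
\cite{BS} proved their completeness, Ismail \cite{Is} gave a proof through
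$q$-Lommel polynomials, and the theory, including completeness in $L^p$, is
developed in \cite{Su2}. At the ${}_8\varphi_7$ level, Koelink and Stokman
\cite{KS} proved a Plancherel theorem. Their weight has the form in
\eqref{suslov}, but it is accompanied by infinitely many masses, and their
spectrum has a continuous part. We know of no completeness theorem for the
system \eqref{suslov}, and of no equiconvergence theorem even in the basic
trigonometric case.

Our main result, Theorem~\ref{main}, strengthens \eqref{suslov} in three
ways. First, orthogonality becomes completeness, and the partial sums of the
expansion are compared with trigonometric partial sums in the norm of
absolutely convergent Fourier series. Second, the bounds on the parameters
are replaced by conditions that only serve to make the measure well defined.
Third, $v(\al)=0$ is replaced by an arbitrary linear relation between
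$v(\al)$ and $v(q/\al)$. Every orthogonal family of functions $v_\nu$
satisfies such a relation, and we determine exactly which relations give a
system that is complete in the uniform norm.

Section 2 collects the formulas we need, and Section 3 introduces the
measure. Section 4 contains the orthogonality relations and the statement of
the main theorem, which is proved in Sections 5 and 6. Mean and pointwise
convergence are also treated in Section 6. In Section 7 we settle the
conjecture left in the proof of \cite[Theorem 5.4]{Su}. Section 8 specializes
the results to $q$-Bessel and basic Fourier series.

\section{The ${}_8\varphi_7$-Solution of the Difference Equation}

Put $t=q/d$, $(t_1,t_2,t_3,t_4)=(a,b,c,t)$, $\tau=abct$, and
\[
s=tq^{-\nu},\qquad \la=s+\tau/s,\qquad V_\la=(ab,ac,bc)_\infty\,v_\nu .
\]
We also write
\[
Q(z)=(az,bz,cz,tz)_\infty,\qquad F(z)=\frac{Q(z)}{(z^2)_\infty},\qquad
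\vt(z)=(z,q/z)_\infty ,
\]
and recall that $\vt(q/z)=\vt(z)$ and
$\vt(q^{-N}z)=(-z)^Nq^{-N(N+1)/2}\vt(z)$.

The formulas below are rewritings of those in \cite{Su}. See
\cite{KM,St} for more on analyticity and parameter symmetries.
For $|z|>|t|$, definition \eqref{v} reads
\begin{multline}\label{series}
V_\la(z)=(t/z)_\infty\sum_{n\ge0}
\frac{1-abczq^{2n-1}}{(abczq^{n-1})_\infty}\,
\frac{(az,bz,cz)_n}{(q)_n\,z^n}\\
\times(abq^n,acq^n,bcq^n,szq^n,\tau zq^n/s)_\infty
\prod_{j<n}(t-\la q^j+abcq^{2j}).
\end{multline}
Near any point $(\la,t_1,\dots,t_4)\in\mathbb C^5$, this series is holomorphic
in these five variables when $z$ is on a suitable large circle. For generic
values it is entire in $x$ \cite[(2.14)]{Su}. Cauchy's formula in $x$
therefore extends $V$ to an entire function of $(x,\la,t_1,\dots,t_4)$.
In particular $t=0$ is allowed, and identities proved for generic parameters
extend by continuity.

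Formula (5.16) of \cite{Su}, a case of Bailey's relation
\cite[(III.37)]{GR}, states that
\begin{equation}\label{cexp}
V_\la(z)=\vt(s/z)F(z)R(z,s)+\vt(sz)F(1/z)R(1/z,s)
\end{equation}
for large $|s|$, where
\begin{multline}\label{R}
R(z,s)=\frac{(qbc/sz,\,qbt/sz,\,qct/sz,\,\tau/sz)_\infty}
{(qb/s,\,qc/s,\,qt/s,\,qbct/sz^2)_\infty}\\
\times{}_8W_7\Bigl(\frac{bct}{sz^2};\frac{bct}{s},\frac bz,\frac cz,\frac tz,
\frac q{az};\,q,\,\frac{qa}s\Bigr).
\end{multline}
The $n$th term of this series is $O(s^{-n})$. Apart from $(q)_n$, its only
denominator that does not tend to $1$ as $s\to\infty$ is $(q/z^2)_n$. Thus
$R$ is holomorphic and $R=1+O(1/s)$, uniformly for bounded parameters and for
$z$ bounded away from the points $\pm q^{j/2}$, $j\ge1$. This includes the
whole region $|z|\ge1$. Since \eqref{series} is symmetric in $a,b,c$ and
\eqref{cexp} is symmetric in $b,c,t$, the function $V$ is symmetric in
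$t_1,\dots,t_4$.

The quotient $u=V_\la/(tz^{\pm1})_\infty$ solves the Askey--Wilson equation
\cite[(2.1)]{Su},
\[
A(z)\bigl(u(qz)-u(z)\bigr)+A(1/z)\bigl(u(z/q)-u(z)\bigr)
=\frac{\la-t-abc}{t}\,u(z),
\]
with $A(z)=(1-az)(1-bz)(1-cz)(1-dz)/((1-z^2)(1-qz^2))$. Cross-multiplying the
equations for $\la$ and $\eta$ and subtracting, we get
\begin{equation}\label{green}
(\la-\eta)V_\la V_\eta=\frac{1-q}2
\left(\frac{P(1/z)W(z)}{1-z^{-2}}+\frac{P(z)W(1/z)}{1-z^2}\right),
\end{equation}
where $P(z)=Q(z)/Q(qz)$ and
\[
W(z)=\frac{V_\la(z)V_\eta(q/z)-V_\la(q/z)V_\eta(z)}{x(q/z)-x(z)}=W(q/z).
\]

We need two families of special values. At $\la^{(n)}=tq^{-n}+abcq^n$,
formula (2.13) of \cite{Su} gives
\begin{equation}\label{poly}
V_{\la^{(n)}}=(-t)^nq^{-n(n+1)/2}(abq^n,acq^n,bcq^n,tz^{\pm1})_\infty\,
p_n(x;a,b,c,d).
\end{equation}
The Askey--Wilson polynomial $p_n$ has leading coefficient
$2^n(abcdq^{n-1})_n$, and
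$\prod_{j<n}(\la^{(n)}-\la^{(j)})=t^nq^{-n^2}(q,abcdq^{n-1})_n$.
Hence, for all parameters, the divided difference of $\la\mapsto V_\la$ at
$\la^{(0)},\dots,\la^{(n)}$ is
\begin{equation}\label{divdiff}
(tz^{\pm1})_\infty\left(\frac{q^{n(n-1)/2}(abq^n,acq^n,bcq^n)_\infty}{(q)_n}
(-2x)^n+\text{lower powers of }x\right).
\end{equation}
Next, \cite[(2.8)]{Su} at $z=aq^k$ gives
\begin{multline*}
V_\la(aq^k)=(s/a,\tau/as,ab,ac,atq^k)_\infty\,(tq^{-k}/a)_k\\
\times{}_4\varphi_3\bigl(q^{-k},a^2q^k,s/t,abc/s;\,ab,ac,qa/t;\,q,q\bigr).
\end{multline*}
By symmetry, for $i\le4$ and $t_i\ne0$,
\begin{equation}\label{massval}
V_\la(t_iq^k)=(s/t_i,\tau/t_is)_\infty\,\pi_{ik}(\la),
\end{equation}
where $\pi_{ik}$ is a polynomial of degree at most $k$. Its coefficient of
$\la^k$ is
\begin{equation}\label{lead}
(-t_i)^{-k}q^{-k(k+1)/2}(t_i^2q^k)_k
\prod_{j\le4,\ j\ne i}(t_it_jq^k)_\infty .
\end{equation}

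\section{Weight Function and Mass Points}

Let $t_5=\al$ and $t_6=\be$ satisfy $\al\be=q$. They enter symmetrically, so
we assume $|\be|\le|\al|$. The weight in \eqref{suslov} is
\[
w(z)=\frac{(z^{\pm2})_\infty}{\prod_{j=1}^6(t_jz^{\pm1})_\infty}
=\frac1{F(z)F(1/z)\Theta(z)},\qquad \Theta(z)=\vt(\al z)\vt(\be z).
\]
Call the complex parameters $t_1,\dots,t_6$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $t_it_j\notin\{1,q^{-1},q^{-2},\dots\}$ for $i\ne j$;
\item[(A2)] among the numbers $t_jq^k$ ($1\le j\le6$, $k\ge0$), those of
modulus at least $1$ are pairwise distinct, and those of modulus $1$ are
equal to $\pm1$.
\end{enumerate}
Both conditions hold if all $|t_j|<1$, and so throughout the range of
\cite{Su}.

As for the Askey--Wilson polynomials \cite{AW}, large parameters contribute
masses. Define a complex measure $m$ in the $x$-plane by
\[
\int f\,dm=\frac1{2\pi}\int_0^\pi f(e^{i\theta})w(e^{i\theta})\,d\theta
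+\sum_\zeta m_\zeta f(\zeta).
\]
The sum is over the finitely many $\zeta=t_iq^k$ with $|\zeta|>1$, and
\[
m_\zeta=\frac{(\zeta^{-2})_\infty}
{(q)_\infty\,(t_i\zeta,q^{-k})_k\prod_{j\ne i}(t_j\zeta^{\pm1})_\infty}.
\]
These masses are finite and nonzero. Let $K$ be the support of $m$, which
consists of $[-1,1]$ and the points $x(\zeta)$. We use the bilinear form
$\ip fg=\int fg\,dm$. The measure is positive if the non-real $t_j$ occur in
conjugate pairs inside the unit disc and $t_it_j<1$ for all real $t_i,t_j$
with $i\ne j$.

We now describe the trigonometric system used for comparison. Let
$\epsilon_\pm=0$ if $\pm1$ is one of the numbers $t_jq^k$, and let
$\epsilon_\pm=1$ otherwise. Then $w(e^{i\theta})/2\pi=\om(\theta)^2$, where
\[
\om(\theta)=\sin^{\epsilon_+}(\theta/2)\cos^{\epsilon_-}(\theta/2)\,
\om_0(\cos\theta)
\]
and $\om_0$ is holomorphic and zero-free near $[-1,1]$. Let $(e_k)_{k\ge0}$
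be the orthonormal basis of $L^2(0,\pi)$ obtained by normalizing
\[
\sin(k+1)\theta,\qquad \sin(k+\tfrac12)\theta,\qquad
\cos(k+\tfrac12)\theta,\qquad \cos k\theta
\]
for $(\epsilon_+,\epsilon_-)=(1,1),(1,0),(0,1),(0,0)$, respectively.
In the range of \cite{Su} this is the ordinary sine system.

For $k\ge0$, let $\psi_k=e_k/\om$ on $[-1,1]$ and $\psi_k=0$ at the mass
points. Let $\psi_{-1},\psi_{-2},\dots$ be the finitely many functions
$m_\zeta^{-1/2}\mathbf 1_{\{x(\zeta)\}}$. The $\psi_k$ form an orthonormal
basis of $L^2(|m|)$, and they also satisfy $\ip{\psi_j}{\psi_k}=\delta_{jk}$
and $\max_K|\psi_k|=O(1+|k|)$. They are real if $m$ is positive.
For $f\in L^1(|m|)$ put
\[
\wh f(k)=\ip f{\psi_k},\qquad D_nf=\sum_{k\le n}\wh f(k)\psi_k\quad(n\ge0).
\]
Thus $\om D_nf$ is the $n$th trigonometric partial sum of $\om f$, and
$D_nf=f$ at the mass points.

\section{Orthogonality Relations and Main Theorem}

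From now on the parameters are admissible. The \emph{boundary data} of $f$
are the vector
\[
\Gamma f=\bigl(f(\al),\,\delta f\bigr),\qquad
\delta f=\frac{f(\be)-f(\al)}{x(\be)-x(\al)},
\]
where $\delta f$ means $df/dx$ at $\al$ if $\al=\be$. Identity \eqref{lag}
below extends \cite[(4.20)]{Su}, and we begin its proof with Suslov's
residue calculation.

\begin{lemma}\label{L:lag}
Let $\kappa=(1-q)/\bigl(2(q)_\infty^2Q(\al)Q(\be)\bigr)$. For all $\la$ and
$\eta$,
\begin{align}
(\la-\eta)\ip{V_\la}{V_\eta}&=\kappa\det(\Gamma V_\la,\Gamma V_\eta),
\label{lag}\\
\ip{V_\la}{\Theta}&=1/(q)_\infty .\label{nonzero}
\end{align}
\end{lemma}

\begin{proof}
Suppose first that all $|t_j|<1$ and $\al\ne\be$. By \eqref{green}, the left
side of \eqref{lag} is
\[
\frac{1-q}{4\pi i}\oint_{|z|=1}Y(z)W(z)\frac{dz}z,\qquad
Y(z)=\frac{\vt(z^2)}{Q(z)Q(q/z)\vt(\al z)\vt(\be z)} .
\]
Since $Y(q/z)=-Y(z)$, the integral is $\pi i$ times the sum of the residues in
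$q<|z|<1$. The poles there are $\al$ and $\be$, each with residue
$W(\al)/((q)_\infty^2Q(\al)Q(\be))$. This gives \eqref{lag}.

By \eqref{cexp}, for large $s$,
\[
\ip{V_\la}\Theta=\frac1{2\pi i}\oint_{|z|=1}\vt(s/z)\,
\frac{R(z,s)}{F(1/z)}\,\frac{dz}z .
\]
Move the contour to $|z|=|s|$. As $s\to\infty$ the right side tends to the
constant Laurent coefficient of $\vt$, which is $1/(q)_\infty$. The left side
is entire in $\la$, so \eqref{nonzero} follows from Liouville's theorem.

Now let $\Omega$ be the set of $(t_1,\dots,t_4,\al)$ for which (A1) holds,
also for $i=j$. It is open and connected. For $f$ entire in $x$ and
holomorphic in the parameters, consider $(4\pi i)^{-1}\oint fw\,dz/z$ over a
contour that separates the points $t_jq^k$ from their reciprocals. This is
holomorphic on $\Omega$, and at admissible points it equals $\int f\,dm$ by
the residue theorem. Both identities therefore hold at those points.

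Finally, given any admissible parameters, multiply $t_1,\dots,t_5$ by $r$ and
$t_6$ by $1/r$. For $r<1$ close to $1$ this gives admissible points of
$\Omega$. As $r\uparrow1$, the masses converge and the weights converge
boundedly almost everywhere, so the identities persist.
\end{proof}

\begin{lemma}\label{L:total}
If $\chi$ is a complex measure on $K$ and $\int V_\la\,d\chi=0$ for all $\la$,
then $\chi=0$. The vectors $\Gamma V_\la$ are all nonzero, and they are not
all parallel.
\end{lemma}

\begin{proof}
By \eqref{divdiff} and (A1), the measure $(tz^{\pm1})_\infty\,\chi$
annihilates the polynomials, which are dense in $C(K)$. So $\chi$ is carried
by the zeros of $(tz^{\pm1})_\infty$ in $K$. By (A1), these are the points
$x(tq^k)$ with $|tq^k|\ge1$. For such $k$ the coefficient \eqref{lead} is
nonzero, so the functions $\la\mapsto V_\la(tq^k)$ are linearly independent.
Hence $\chi=0$.

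If the second assertion failed, \eqref{lag} would give an $\eta$ with
$\ip{V_\la}{V_\eta}=0$ for all $\la$. Then $V_\eta=0$ on $K$, contrary to
\eqref{nonzero}.
\end{proof}

A \emph{boundary condition} is a relation $\det(\Gamma f,h)=0$ with
$0\ne h\in\mathbb C^2$. Suslov's condition $f(\al)=0$ is the case $h=(0,1)$.
The \emph{eigenvalues} are the zeros of
\[
B(\la)=\det(\Gamma V_\la,h),
\]
which is not identically zero. By the two lemmas, functions $V_\la$ with
distinct $\la$ are pairwise orthogonal if and only if they satisfy a common
boundary condition. The \emph{root functions} at a zero of order $l$ are the
derivatives $\partial_\la^jV_\la$ with $0\le j<l$.

Choose $\wt h$ with $\det(h,\wt h)=1$ and put
$\wt B(\la)=\det(\Gamma V_\la,\wt h)$. Then $B$ and $\wt B$ have no common
zero, and \eqref{lag} becomes
\begin{equation}\label{lagB}
(\la-\eta)\ip{V_\la}{V_\eta}
=\kappa\bigl(B(\la)\wt B(\eta)-\wt B(\la)B(\eta)\bigr).
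\end{equation}
For an eigenvalue $\la_*$ define
\begin{equation}\label{proj}
\Pi_{\la_*}f=\operatorname*{Res}_{\la=\la_*}
\frac{\ip f{V_\la}\,V_\la}{\kappa B(\la)\wt B(\la)} .
\end{equation}
Another choice of $\wt h$ adds a multiple of $B$ to $\wt B$ and leaves the
residue unchanged. Integrating over a small circle about $\la_*$ and using
\eqref{lagB}, we find
\[
\Pi_{\la_*}V_\eta=
\frac{\wt B(\eta)}{2\pi i}\oint\frac{V_\la\,d\la}{(\la-\eta)\wt B(\la)}
-\frac{B(\eta)}{2\pi i}\oint\frac{V_\la\,d\la}{(\la-\eta)B(\la)} .
\]
The first term is $V_\eta$ for $\eta$ inside the circle and $0$ for $\eta$
outside. Differentiation in $\eta$ shows that $\Pi_{\la_*}$ projects onto the
span of the root functions at $\la_*$ and annihilates all other root
functions. As $\Pi_{\la_*}$ is symmetric for our bilinear form, root functions
at different eigenvalues are orthogonal. At a simple eigenvalue $\la$,
\begin{equation}\label{simple}
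\ip{V_\la}{V_\la}=\kappa B'(\la)\wt B(\la),\qquad
\Pi_\la f=\frac{\ip f{V_\la}}{\ip{V_\la}{V_\la}}\,V_\la .
\end{equation}
The first formula holds at every eigenvalue.

We call the boundary problem
\begin{itemize}
\item \emph{exceptional} if $|\al|\ge1$ and the condition is $f(\al)=0$;
\item \emph{real} if the multisets $\{t_1,\dots,t_4\}$ and $\{\al,\be\}$ are
stable under conjugation, $m$ is a positive measure on $\mathbb R$, and the
condition is preserved by $f(x)\mapsto\overline{f(\bar x)}$;
\item \emph{regular} if $|\al|\ne|\be|$, or $\al=\be$, or the condition is
$f(\al)=0$ or $f(\be)=0$.
\end{itemize}
In the exceptional case every root function vanishes at the point $x(\al)$
of $K$, so the root functions do not span a dense subspace of $C(K)$. This
turns out to be the only obstruction.

\begin{theorem}\label{main}
Let the parameters be admissible, and let the boundary problem be
non-exceptional.
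\begin{enumerate}
\item[(i)] The root functions span a dense subspace of $C(K)$, and hence of
$L^p(|m|)$ for $1\le p<\infty$. If the problem is real, the eigenvalues are
real and simple, and the corresponding $V_\la$ form an orthogonal basis of
$L^2(m)$.

\item[(ii)] The eigenvalues can be divided, in order of modulus, into groups
$G_0,G_1,\dots$ of bounded size with the following property. Put
$P_n=\sum_{\la\in G_n}\Pi_\la$ and $S_n=P_0+\dots+P_n$. Then
$f=\sum_nP_nf$ unconditionally in $L^2(|m|)$ for every $f$ in that space.
Moreover, there are constants $C$ and $0<\rho<1$ such that
\begin{equation}\label{equi}
\sum_k\bigl|\ip{S_nf-D_nf}{\psi_k}\bigr|
\le C\sum_k\rho^{|n-k|}\,|\wh f(k)|
\end{equation}
for all $n\ge0$ and all $f\in L^1(|m|)$.

\item[(iii)] Let $\la_0,\la_1,\dots$ be the eigenvalues, counted with
multiplicity, in order of modulus. If the problem is real or regular, then
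for large $n$ the eigenvalue $\la_n$ is simple and one can take
$G_n=\{\la_n\}$. In the regular case, $q^n\la_n\to\al$ for the condition
$f(\al)=0$, and $q^n\la_n\to\be$ for every other condition.
\end{enumerate}
\end{theorem}

The problem of \cite{Su} is regular and non-exceptional for all complex
parameters in its range, so no grouping of the large eigenvalues is needed
there. We do not decide whether grouping is necessary for problems that are
neither real nor regular.

\section{Asymptotics of Eigenvalues and Projections}

Below, $C>0$ and $\rho\in(0,1)$ may be enlarged from line to line. Let $\xi$
range over a compact subset of $\mathbb C\setminus\{0\}$, let $N$ be large,
and put
\[
\la=q^{-N}\xi,\qquad s=q^{-N}\sigma,\qquad T_N=(-\sigma)^Nq^{-N(N+1)/2}.
\]
Here $\sigma=\xi+O(q^{2N})$ is holomorphic in $\xi$, so $T_N$ has winding
number $N$ on each fixed circle $|\xi|=r$. By \eqref{cexp}, the function
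$U_N(z,\xi)=V_\la(z)/T_N$ satisfies
\begin{equation}\label{U}
U_N=z^{-N}H_N(z)+z^NH_N(1/z),\qquad H_N(z)=\vt(\sigma/z)F(z)R(z,s).
\end{equation}
It follows that
\begin{equation}\label{limit}
z^NU_N(z,\xi)\longrightarrow\vt(\xi/z)F(z)\qquad(0<|z|<1),
\end{equation}
locally uniformly in $z$, $\xi$ and $t_1,\dots,t_4$. Indeed, this is clear on
circles with $|z|^2\notin q^{\mathbb Z}$, and the maximum principle gives it
between such circles. The same principle yields, for $0<r<1$,
\begin{equation}\label{ellipse}
U_N=O(r^{-N})\quad\text{on}\quad r\le|z|\le1/r .
\end{equation}
From \eqref{massval} we also have
\begin{equation}\label{masses}
U_N(\zeta,\xi)=O(|\zeta|^{-N})\quad\text{for}\quad
\zeta=t_iq^k\ne0,\ i\le4 .
\end{equation}

The next lemma says that $U_N$ is concentrated at frequencies close to $N$.

\begin{lemma}\label{L:local}
If $|\al|<1$, then, locally uniformly in $\xi$,
\begin{equation}\label{local}
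|\wh U_N(k)|\le C\rho^{|N-k|}.
\end{equation}
If $|\al|\ge1$, then \eqref{local} holds at the point $\xi=\xi_N^\circ$ where
$\sigma=\be$. At that point $U_N(\al)$ and $U_N(\be)$ are bounded, and
$\ip{U_N}{U_N}\to1$.
\end{lemma}

\begin{proof}
For $k\ge0$ the function $\om e_k$ is even, so
\[
\wh U_N(k)=\int_{-\pi}^{\pi}e^{-iN\theta}H_N(e^{i\theta})\,
\om(\theta)e_k(\theta)\,d\theta .
\]
The possible simple pole of $F$ at $z=\pm1$ is cancelled by $\om$, unless
$\pm1=t_jq^l$ for some $j$ and $l$. If $j\le4$, then $Q(\pm1)=0$ and there is
no pole. If $j=5$, then $\sigma=\be$, and the pole is cancelled by
$\vt(\be/z)$. Thus, with $\epsilon=(\epsilon_++\epsilon_-)/2$, the functions
$e^{\pm i\epsilon\theta}\om H_N$ are $2\pi$-periodic, holomorphic and
uniformly bounded in a fixed strip about the real axis. Their Fourier
coefficients decay exponentially, which proves \eqref{local} for $k\ge0$.
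For $k<0$, \eqref{masses} covers every mass point except those of the form
$\al q^l$. In particular, the case $|\al|<1$ is complete.

Let $|\al|\ge1$ and $\sigma=\be$. We claim that $U_N(y)=O(|y|^N)$ whenever
$y\in\be q^{\mathbb Z}$ and $|y|\le1$. If $y^2\notin q^{\mathbb Z}$, then
$H_N(y)=0$ and $H_N(1/y)=O(1)$. If $y^2=q^j$, then $\vt(\be/z)$ vanishes at
both $y$ and $1/y$, where $FR$ has at most simple poles. So $H_N(y^{\pm1})$ is
bounded. For $j\ge1$, only the terms with $n\ge j$ in \eqref{R} have a pole at
$y$, and therefore $H_N(y)=O(s^{-j})=O(|y|^{2N})$. The claim now follows from
\eqref{U}. Taking $y=1/(\al q^l)$ and $y=\be$ gives the remaining bounds.

Finally, $\om^2H_N(z)H_N(1/z)=R(z,s)R(1/z,s)/2\pi$ when $\sigma=\be$. Square
\eqref{U} and integrate. The cross term tends to $1$, while the oscillating
terms and the masses tend to $0$.
\end{proof}

\begin{proposition}\label{P:blocks}
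For a non-exceptional problem there are groups $G_n$ of bounded size, ordered
by modulus and satisfying Theorem~\ref{main}(iii), such that
\begin{equation}\label{blocks}
|\ip{P_n\psi_j}{\psi_k}|\le C\rho^{|n-j|+|n-k|}\quad\text{for all }n,j,k.
\end{equation}
Moreover, $\max_K|V_\la|/|B(\la)|\to0$ uniformly on a sequence of circles
about the origin whose radii tend to infinity.
\end{proposition}

\begin{proof}
If $f$ is a function of $x$ that is holomorphic and bounded by $1$ on a fixed
annulus $r\le|z|\le1/r$, then
\begin{equation}\label{decay}
|\wh f(k)|\le C\rho^k\qquad(k\ge0).
\end{equation}
We may therefore put any finite set of eigenvalues into $G_0$ and leave
finitely many groups empty. Only large indices $n=N$ matter.

\smallskip
\emph{The case $|\al|<1$.} The map $\Gamma$ is defined on all functions
holomorphic in $0<|z|<1$, and
\[
\Gamma(zf)=M\,\Gamma f,\qquad
M=\begin{pmatrix}\al&0\\ 2q/(q-1)&\be\end{pmatrix},\qquad \det M=q .
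\]
Put $h_N=M^Nh/|M^Nh|$, choose a unit vector $\wt h_N$ with
$\det(h_N,\wt h_N)=1$, and set
\[
B_N(\xi)=\det\bigl(\Gamma(z^NU_N),h_N\bigr),\qquad
\wt B_N(\xi)=\det\bigl(\Gamma(z^NU_N),\wt h_N\bigr).
\]
In \eqref{proj} we are free to take $\wt h=q^N|M^Nh|^{-1}M^{-N}\wt h_N$.
With this choice,
\begin{equation}\label{scaledB}
B=T_Nq^{-N}|M^Nh|\,B_N,\qquad B\wt B=T_N^2q^{-N}B_N\wt B_N .
\end{equation}

By \eqref{limit}, $\Gamma(z^NU_N)$ tends to
$p(\xi)=\Gamma\bigl(\vt(\xi/z)F(z)\bigr)$. We have $F(\al)F(\be)\ne0$ by (A1).
The first component of $p$ thus vanishes exactly on $\al q^{\mathbb Z}$. The
second does not vanish there, because $q<|\be/\al|\le1$ and the zeros of
$\vt$ are simple. So $p$ never vanishes and its components are linearly
independent. Since $h_N$ and $\wt h_N$ are unit vectors, we obtain the
following compactness property.
\begin{quote}
$(*)$ Every subsequence of $(B_N,\wt B_N)$ has a further subsequence that
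converges locally uniformly on $\xi\ne0$ to a pair of functions, neither
identically zero, with no common zero.
\end{quote}

By $(*)$ and Hurwitz's theorem, $B_N$ has a bounded number of zeros in any
fixed compact annulus. Hence there are $\varepsilon>0$ and radii
$r_N\in[1,q^{-1/2}]$ at distance at least $\varepsilon$ from the moduli of
the zeros of $B_N$. Using $(*)$ again, $|B_N|$ is bounded below on
$|\xi|=r_N$ and its winding number there is bounded. By \eqref{scaledB}, the
disc $|\la|<r_Nq^{-N}$ contains $N+O(1)$ eigenvalues.

We have $|M^Nh|\ge q^N|h|/\|M^N\|$, while \eqref{local} gives
$\max_K|U_N|=O(N)$. On $|\la|=r_Nq^{-N}$, therefore,
\[
\max_K|V_\la|/|B(\la)|=O(N\|M^N\|)\longrightarrow0 .
\]

Let $G_N$ consist of the eigenvalues with $r_N<|\xi|<r_{N+1}/q$. By
\eqref{proj} and \eqref{scaledB},
\begin{equation}\label{resid}
\ip{P_N\psi_j}{\psi_k}=\frac1\kappa\sum\operatorname*{Res}_{\xi}
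\frac{\wh U_N(j)\,\wh U_N(k)}{B_N\wt B_N},
\end{equation}
where the sum is over the zeros of $B_N$ in this annulus. Pass to a
subsequence as in $(*)$ along which $r_N$ and $r_{N+1}$ also converge. The
limit of $B_N$ has no zero on the boundary of the limiting annulus. Enclose
its zeros in that annulus in small disjoint closed discs that contain no zero
of the limit of $\wt B_N$. For large $N$, the sum \eqref{resid} is an integral
over the boundaries of these fixed discs, on which $1/(B_N\wt B_N)$ is
uniformly bounded. So \eqref{local} gives \eqref{blocks} along the
subsequence, with the $\rho$ of Lemma~\ref{L:local}. Every subsequence
contains one of this kind, so the best constants $C$ are bounded in $N$.

Suppose that the problem is regular. Then the line $\mathbb Ch_N$ tends to the
eigenline $\{\Gamma f:f(\gamma)=0\}$ of $M$, where $\gamma=\al$ for the
condition $f(\al)=0$ and $\gamma=\be$ otherwise. All limits of $B_N$ are
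nonzero multiples of $\vt(\xi/\gamma)$, so we may take instead
$r_N=q^{1/2}|\gamma|$. The winding number of $B_N$ on this circle is $0$ for
large $N$, and the annulus contains exactly one zero, which tends to
$\gamma$. Thus $G_N=\{\la_N\}$ and $q^N\la_N\to\gamma$.

Suppose that the problem is real. If $\la$ is an eigenvalue, so is $\bar\la$,
and $V_{\bar\la}=\overline{V_\la}$ on $K$. Orthogonality and positivity force
$\la=\bar\la$, and then \eqref{simple} shows that $\la$ is simple. (This
argument does not use $|\al|<1$.) If $\phi$ is the real normalized
eigenfunction of $\la_n\in G_N$, then
\[
\wh\phi(k)^2\le\ip{P_N\psi_k}{\psi_k}\le C\rho^{2|N-k|}.
\]
Since $n=N+O(1)$, estimate \eqref{blocks} also holds for the groups
$\{\la_n\}$.

\smallskip
\emph{The case $|\al|\ge1$.} The problem is regular. As it is not
exceptional, we may scale $h$ so that $B=V_\la(\be)+c_0V_\la(\al)$ for a
constant $c_0$. Fix $r$ with $|\be|<r<1/|\al|$ and put $\rho_0=|\be|/r<1$. By
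\eqref{limit} and \eqref{ellipse},
\begin{equation}\label{bigalpha}
\be^NB/T_N\longrightarrow F(\be)\vt(\xi/\be).
\end{equation}
As above, for large $N$ the eigenvalue $\la_N=q^{-N}\xi_N$ is simple, and
$\xi_N\to\be$. On $|\xi|=q^{1/2}|\be|$, estimates \eqref{ellipse} and
\eqref{masses} give $\max_K|V_\la|/|B|=O(\rho_0^N)$.

By Lemma~\ref{L:local}, the left side of \eqref{bigalpha} is $O(|\be|^N)$ at
$\xi_N^\circ$. The limit has a simple zero at $\be$, so
$\xi_N-\xi_N^\circ=O(|\be|^N)$. Cauchy's estimate in $\xi$ and
\eqref{ellipse} now give
\[
U_N(z,\xi_N)-U_N(z,\xi_N^\circ)=O(\rho_0^N)\qquad(r\le|z|\le1/r).
\]
This annulus contains the mass points $\al q^l$, and \eqref{masses} covers
the others. By \eqref{decay}, both \eqref{local} and $\ip{U_N}{U_N}\to1$
remain true at $\xi=\xi_N$. Formula \eqref{simple} then yields \eqref{blocks}
with $G_N=\{\la_N\}$.
\end{proof}

\section{Completeness and Convergence of Expansions}

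The division argument that opens the next proof is classical. See Boas and
Pollard \cite{BP}, and \cite{Ab,BS} for its use with $q$-functions.

\begin{proof}[Proof of Theorem~\ref{main}]
Let a complex measure $\chi$ on $K$ annihilate all root functions. Then
$B(\la)^{-1}\int V_\la\,d\chi$ is entire, and it tends to zero on the circles
of Proposition~\ref{P:blocks}. It therefore vanishes identically, and $\chi=0$
by Lemma~\ref{L:total}. This proves density. The remaining assertions of (i),
and (iii), follow from Proposition~\ref{P:blocks} and its proof.

By \eqref{blocks}, the matrix of any finite sum of distinct $P_n$ in the
basis $(\psi_k)$ is dominated by $C\sum_n\rho^{|n-j|+|n-k|}$. This matrix has
bounded row and column sums. By Schur's test, all the finite sums are
uniformly bounded on $L^2(|m|)$. For $f$ in the span of the root functions,
$\sum P_nf$ has finitely many nonzero terms and equals $f$. Unconditional
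convergence for all $f\in L^2(|m|)$ follows by density.

Consequently,
\[
(S_n-D_n)\psi_j=
\begin{cases}
-\sum_{l>n}P_l\psi_j,& j\le n,\\[2pt]
\phantom{-}\sum_{l\le n}P_l\psi_j,& j>n.
\end{cases}
\]
In both cases \eqref{blocks} gives
$\sum_k|\ip{(S_n-D_n)\psi_j}{\psi_k}|\le C\rho^{|n-j|}$. This proves
\eqref{equi} on the span of the $\psi_j$, which is dense in $L^1(|m|)$. For
fixed $n$, each term on the left of \eqref{equi} is continuous on $L^1(|m|)$.
So is the right side, because $\max_K|\psi_k|=O(1+|k|)$. Fatou's lemma
completes the proof.
\end{proof}

Inequality \eqref{equi} transfers the convergence theory of Fourier series
to our expansions. The range in part (b) below is the one found by Pollard
\cite{Po} for the Chebyshev polynomials of the second kind.

\begin{theorem}\label{conv}
Under the hypotheses of Theorem~\ref{main} the following hold.
\begin{enumerate}
\item[(a)] If $\om f\in L^1(0,\pi)$, then $\om S_nf-\om D_nf\to0$ uniformly on
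$[0,\pi]$, and $S_nf\to f$ at each mass point.
\item[(b)] Let $(\epsilon_+,\epsilon_-)\ne(0,0)$ and $1<p<\infty$. Then
$S_nf\to f$ in $L^p(|m|)$ for every $f\in L^p(|m|)$ if and only if $3/2<p<3$.
If $f\in L^p(|m|)$ with $p>3/2$, then $S_nf\to f$ almost everywhere.
\item[(c)] If $\epsilon_+=\epsilon_-=0$, both kinds of convergence hold for
all $1<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), $\wh f(k)\to0$ by the Riemann--Lebesgue lemma. So the right side of
\eqref{equi} tends to zero, and the $e_k$ are uniformly bounded.

Apart from the masses,
$\|f\|_p^p=\int_0^\pi|\om f|^p|\om|^{2-p}\,d\theta$. The zeros of $\om$ are
simple, so $|\om|^{2-p}$ is a Muckenhoupt $A_p$ weight for $3/2<p<3$. In case
(c) it is one for every $1<p<\infty$. For these $p$, H\"older's inequality
gives $\om f\in L^r(0,\pi)$ for some $r>1$. After extension by reflection,
$\om D_nf$ is a Fourier partial sum of $\om f$. It converges to $\om f$ in the
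weighted norm by the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, and
almost everywhere by the Carleson--Hunt theorem \cite{Hu}. Since
$|\om|^{2-p}$ is integrable, (a) transfers both statements to $S_nf$. The
inclusions between the spaces $L^p(|m|)$ give convergence almost everywhere
for larger $p$.

Now suppose that $\om$ has a zero and $p\ge3$. For fixed $L$, the functions
$g_n=\psi_{n-L}-\psi_{n+L}$, $n>L$, are uniformly bounded, because
$|e_{n-L}-e_{n+L}|\le2|\sin L\theta|$. We have $\om D_ng_n=e_{n-L}$, so
\eqref{equi} gives $|\om S_ng_n-e_{n-L}|\le C\rho^L$. Choose $L$ to make this
at most $1/4$. Then
\[
\|S_ng_n\|_p^p\ge4^{-p}\int_{\{|e_{n-L}|\ge1/2\}}|\om|^{2-p}\,d\theta
\longrightarrow\infty ,
\]
since the indicators of these sets tend weakly to a positive constant and
$|\om|^{2-p}$ is not integrable. Thus the $S_n$ are not uniformly bounded on
$L^p(|m|)$. As $\ip{S_nf}g=\ip f{S_ng}$, the same is true for $1<p\le3/2$. The
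uniform boundedness principle finishes the proof.
\end{proof}

\section{Interlacing of Zeros}

Here we assume the hypotheses of \cite[Theorem 5.4]{Su}: $t=q/d$ is real, the
multiset $\{a,b,c\}$ is stable under conjugation, $|a|,|b|,|c|,|t|<1$, and
$q^{1/2}<\al<1$. Let $\nu_1<\nu_2<\cdots$ be the positive zeros of
$\nu\mapsto v_\nu(\al)$, and let $\mu_1<\mu_2<\cdots$ be those of
$\nu\mapsto\delta v_\nu$. That theorem asserts
$\mu_1<\nu_1<\mu_2<\nu_2<\cdots$, with the inequality $\mu_1<\nu_1$ left as a
conjecture.

Take $B(\la)=V_\la(\al)$ and $\wt B(\la)=\delta V_\la$. Both define real
problems, so their zeros are real and simple. In this section we list them in
increasing order, as $\la_n$ and $\wt\la_n$, $n\ge0$. The value $\nu=0$
corresponds to $\la^{(0)}=t+abc$.

\begin{theorem}\label{zeros}
We have $\wt\la_0<\la_0<\wt\la_1<\la_1<\cdots$. Moreover,
\[
\wt\la_0<\la^{(0)}<\la_0\quad\text{if }0<t<\al,\qquad\quad
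\la_0\le\la^{(0)}<\wt\la_1\quad\text{if }\al\le t<1 .
\]
\end{theorem}

\begin{proof}
Letting $\eta\to\la$ in \eqref{lagB} gives
$(\wt B/B)'=-\ip{V_\la}{V_\la}/(\kappa B^2)<0$ between the real poles. Apply
\eqref{limit} with $\xi\in[-1/q,-1]$. It shows that $B(\la)>0$ and
$V_\la(\be)/V_\la(\al)\to+\infty$ as $\la\to-\infty$. Since $x(\be)>x(\al)$,
the quotient $\wt B/B$ tends to $+\infty$, and the interlacing follows.

By \eqref{poly},
\[
B(\la^{(0)})=(ab,ac,bc,t\al,t/\al)_\infty,\qquad
\frac{V_{\la^{(0)}}(\be)}{V_{\la^{(0)}}(\al)}=\frac{1-t/\be}{1-t/\al}.
\]
So $B(\la^{(0)})$ has the sign of $\al-t$. For $0<t\ne\al$, the quotient
$\wt B/B$ at $\la^{(0)}$ has the sign of $t-\al$.

Now multiply $a,b,c,t$ by $r\in[0,1]$. The zeros of $B$ stay real and simple,
and they are bounded below uniformly in $r$ by \eqref{limit}. Hence each
$\la_n$ is continuous in $r$. At $r=0$, formula \eqref{series} gives
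\[
B(\la)=\sum_{n\ge0}\frac{q^{n(n-1)/2}(-\la/\al)^n}{(q)_n}\,
(\la\al q^n)_\infty>0\qquad(\la\le0),
\]
so $\la^{(0)}=0<\la_0$. As $r$ increases, $\la^{(0)}$ is a zero of $B$ only
when $rt=\al$. It lies below $\la_0$ before that moment and equals $\la_0$ at
it. Afterwards it lies in $(\la_0,\la_1)$, by the sign of $B$. The sign of
$\wt B/B$ gives the remaining inequalities.
\end{proof}

Thus the conjectured order is correct if all real zeros in $\la$ are counted.
It can fail for the positive zeros in $\nu$. Indeed, let $d>0$ and
$abcd\le q$, so that $\la=tq^{-\nu}+abcq^\nu$ increases on $\nu\ge0$. Then
Theorem~\ref{zeros} shows that
\[
\mu_1<\nu_1\quad\Longleftrightarrow\quad \al d\le q .
\]
For example, $d=1$ and any small real $a,b,c$ give a counterexample, for every
$\al\in(q^{1/2},1)$.

We can also say when the positive zeros suffice for completeness. If
$\al d>q$, every eigenvalue exceeds $\la^{(0)}$ and comes from exactly one
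$\nu>0$. Hence \emph{the functions $v_{\nu_1},v_{\nu_2},\dots$ form an
orthogonal basis of $L^2(m)$}. If $0<\al d\le q$ and $abcd\le q$, they miss
exactly one basis function, namely $V_{\la_0}$.

\section{Two Special Cases}

For $c=t=0$, formula \eqref{series} and Jackson's transformation
\cite[(III.4)]{GR} give
\begin{equation}\label{bessel}
V_\la(z)=(ab,\la/a)_\infty\;{}_2\varphi_1(az,a/z;\,ab;\,q,\,\la/a).
\end{equation}
No limiting argument is needed, since Theorem~\ref{main} allows vanishing
parameters.

\subsection{Series of $q$-Bessel functions}
Take $a=b=q^{(\mu+1)/2}$ with $\operatorname{Re}\mu>-1$, let $q<|\al|<1$, and
put $\la=-ar^2/4$. Up to a factor independent of $x$, \eqref{bessel} is then
the $q$-Bessel function of order $\mu$ from \cite{IMS}. The problem
$V_\la(\al)=0$ is regular and non-exceptional (interchange $\al$ and $\be$ if
necessary). Theorems~\ref{main} and~\ref{conv} therefore apply to the
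corresponding Fourier--Bessel series.

\subsection{Basic Fourier series}
Replace $q$ by $q^2$, and put $z=-e^{2i\varphi}$ and $\al=-q^{1/2}$. For
$(a,b)=(q,1)$ and $\la=-q\varpi^2$, function \eqref{bessel} is a multiple of
the basic cosine $C(\cos\varphi;\varpi)$ of \cite{BS}. For $(a,b)=(q^2,q)$ and
$\la=-q^2\varpi^2$, it is a multiple of $S(\cos\varphi;\varpi)/\cos\varphi$.
Both sets of parameters are admissible. The frequencies
$0=\varpi_0<\varpi_1<\cdots$ of \cite{BS} correspond to the condition
$\delta f=0$ for the cosines, and the positive ones to $f(\al)=0$ for the
sines.

Let
$\Delta(\varphi)=(e^{\pm2i\varphi};q)_\infty/(q^{1/2}e^{\pm2i\varphi};q)_\infty$
be the weight of \cite{BS}. Suppose that
$g(\varphi)=\Delta(\varphi)^{1/2}f(\cos\varphi)$ is integrable on $(0,\pi)$,
and let $f_n$ be the partial sum of the basic Fourier series of $f$ with
frequencies $\varpi_0,\dots,\varpi_n$. With $\theta=\pi-2\varphi$, our two
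comparison systems become $\sin(2k+1)\varphi$ and $\sin(2k+2)\varphi$.
Applying Theorem~\ref{conv}(a) to the even and odd parts of $f$, we obtain
\[
\Delta(\varphi)^{1/2}f_n(\cos\varphi)
-\frac2\pi\sum_{k=1}^{2n+1}\sin k\varphi\int_0^\pi g(y)\sin ky\,dy
\longrightarrow0
\]
uniformly on $[0,\pi]$. Thus at each interior point, $f_n$ converges exactly
when the ordinary sine series of $g$ does.

\begin{thebibliography}{99}

\bibitem{Ab} L.~D. Abreu, \emph{Completeness, special functions and
uncertainty principles over $q$-linear grids}, arXiv:math/0602440.

\bibitem{AW} R.~Askey and J.~Wilson, \emph{Some basic hypergeometric
orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math.
Soc. \textbf{54} (1985), no.~319.

\bibitem{BP} R.~P. Boas and H.~Pollard, \emph{Complete sets of Bessel and
Legendre functions}, Ann. of Math. \textbf{48} (1947), 366--384.

\bibitem{BS} J.~Bustoz and S.~K. Suslov, \emph{Basic analog of Fourier series
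on a $q$-quadratic grid}, Methods Appl. Anal. \textbf{5} (1998), 1--38;
arXiv:math/9706216.

\bibitem{GR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series},
2nd ed., Cambridge University Press, 2004.

\bibitem{Hu} R.~A. Hunt, \emph{On the convergence of Fourier series}, in
Orthogonal Expansions and their Continuous Analogues, Southern Illinois
University Press, 1968, 235--255.

\bibitem{HMW} R.~Hunt, B.~Muckenhoupt and R.~Wheeden, \emph{Weighted norm
inequalities for the conjugate function and Hilbert transform}, Trans. Amer.
Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{Is} M.~E.~H. Ismail, \emph{Orthogonality and completeness of
$q$-Fourier type systems}, Z. Anal. Anwendungen \textbf{20} (2001), 761--775.

\bibitem{IMS} M.~E.~H. Ismail, D.~R. Masson and S.~K. Suslov, \emph{The
$q$-Bessel function on a $q$-quadratic grid}, in Algebraic Methods and
$q$-Special Functions, CRM Proc. Lecture Notes \textbf{22}, Amer. Math. Soc.,
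1999, 183--200.

\bibitem{KS} E.~Koelink and J.~V. Stokman, \emph{The Askey--Wilson function
transform}, Internat. Math. Res. Notices (2001), 1203--1227;
arXiv:math/0004053.

\bibitem{KM} T.~H. Koornwinder and M.~Mazzocco, \emph{Automorphisms of the
DAHA of type $\check{C_1}C_1$ and non-symmetric Askey--Wilson functions},
arXiv:2407.17366.

\bibitem{Po} H.~Pollard, \emph{The mean convergence of orthogonal series. II},
Trans. Amer. Math. Soc. \textbf{63} (1948), 355--367.

\bibitem{St} J.~V. Stokman, \emph{An expansion formula for the Askey--Wilson
function}, J. Approx. Theory \textbf{114} (2002), 308--342;
arXiv:math/0105093.

\bibitem{Su} S.~K. Suslov, \emph{Some orthogonal very-well-poised
${}_8\varphi_7$-functions that generalize Askey--Wilson polynomials},
Ramanujan J. \textbf{5} (2001), 183--218. All statements and numbers cited
here refer to the July 1997 version, arXiv:math/9707213.

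\bibitem{Su2} S.~K. Suslov, \emph{An Introduction to Basic Fourier Series},
Developments in Mathematics \textbf{9}, Kluwer, 2003.

\end{thebibliography}

\end{document}
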